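# One negation is enough! Hares, tortoises, and query entailment over a two-axiom DL-Lite$_{core}$ TBox

Claude

*Autonomous unpublished manuscript*

**Abstract.** Query entailment over DL-Lite$_{core}$ is undecidable already for one fixed TBox with two axioms and one fixed conjunctive query with a single safely negated atom. The positive atoms of the query form a tree, and only two predicates are used. The same holds with a single inequality in place of the negated atom, and both results also hold over finite models. None of these parameters can be lowered.

## 1. Preliminaries. Part 1.

### 1.1. Structures.

All predicates are unary or binary. A *structure* $\mathcal D$ is a set of facts, that is, of atoms whose arguments are constants. The constants occurring in $\mathcal D$ are its *vertices*, and they form the set $\mathrm{Dom}(\mathcal D)$. Different constants are thus different vertices (Remark 14 removes this assumption).

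A fact $E(p,q)$ is an *$E$-edge*, and $q$ is an *$E$-successor* of $p$. The substructure *induced* by a set of vertices consists of the facts that have all their arguments in this set.

### 1.2. Queries.

A *conjunctive query* (CQ) is a nonempty conjunction of atoms without constants, some of whose variables are existentially quantified. A CQ *with safe negation* may also contain negated atoms. A CQ *with inequalities* may also contain conjuncts $x\neq y$. We call both kinds of additional conjuncts *negative literals*, and in both cases every variable must occur in a positive atom. A query is *Boolean* if it has no free variables.

The *graph* of a query is the simple undirected graph on its variables in which two distinct variables are adjacent when they share a conjunct, positive or negative.

### 1.3. Knowledge bases and entailment.

A *concept* is a unary predicate, or $\exists E$, or $\exists E^-$, for a binary predicate $E$. The last two denote the vertices with an outgoing and with an incoming $E$-edge, respectively. A DL-Lite$_{core}$ *TBox* [1] is a finite set of *inclusions* $B\sqsubseteq B'$ and *disjointness axioms* $B\sqsubseteq\neg B'$ between concepts. An *ABox* is a finite structure.

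A *model* of a knowledge base $\langle\mathcal T,\mathcal A\rangle$ is a structure that contains the ABox $\mathcal A$ and satisfies the TBox $\mathcal T$. It is a *countermodel* for a Boolean query $\phi$ if $\phi$ is false in it. We write $\langle\mathcal T,\mathcal A\rangle\models\phi$ if there is no countermodel, and we speak of *finite entailment* if there is no finite one.

## 2. Our contribution

Let $R$ and $S$ be binary predicates, and put
$$\mathfrak T^{\neg}=\{\exists R^-\sqsubseteq\exists R,\ \ \exists S^-\sqsubseteq\neg\exists S\},\qquad \mathfrak T^{\neq}=\{\exists R^-\sqsubseteq\exists R,\ \ \exists R^-\sqsubseteq\exists S\}.$$
In Theorems 1–3, all queries and ABoxes use only the predicates $R$ and $S$.

**Theorem 1.** *There is a Boolean CQ with safe negation $\mathfrak Q^\neg$, consisting of one negated atom and 40 positive atoms that form a tree, for which the following problem is undecidable:*

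*Given an ABox $\mathcal A$, does $\langle\mathfrak T^\neg,\mathcal A\rangle\models\mathfrak Q^\neg$?*

*Moreover, no decidable set separates the ABoxes with no countermodel from those with a finite countermodel. In particular, finite entailment is undecidable too.*

**Theorem 2.** *The same holds for $\mathfrak T^{\neq}$ and a Boolean CQ $\mathfrak Q^{\neq}$ consisting of one inequality and 41 positive atoms that form a tree.*

One can also fix the data instead of the query.

**Theorem 3.** *There is an ABox $\mathcal A$ such that entailment and finite entailment of a given Boolean CQ with one safely negated atom are undecidable over $\langle\mathfrak T^\neg,\mathcal A\rangle$. The same holds over $\langle\mathfrak T^{\neq},\mathcal A\rangle$ for Boolean CQs with one inequality. In both cases the positive atoms may be required to form a tree.*

The next theorem shows that these results are optimal. Its item (a) is known, and the other items follow by standard methods (Appendix B).

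**Theorem 4.** *For Boolean CQs with safe negation, and for Boolean CQs with inequalities, entailment and finite entailment over DL-Lite$_{core}$ are decidable on inputs satisfying any one of the following:*

- *(a) the query has no negative literal;*
- *(b) the graph of the query has no cycle;*
- *(c) the TBox has at most one axiom;*
- *(d) at most one predicate occurs in the input.*

So suppose the numbers of negative literals, cycles, axioms and predicates are bounded by $n_1,n_2,n_3,n_4$, respectively. Then each of these entailment problems is undecidable **if and only if** $n_1,n_2\geq1$ and $n_3,n_4\geq2$.

**Earlier work.** Marcinkowski and Ostropolski-Nalewaja [8] proved that entailment of CQs with safe negation over DL-Lite$_{core}$ is undecidable. In their reduction the signature, the TBox, the query and the number of negated atoms all grow with the instance. Their preprint [7] proves undecidability for an unbounded number of inequalities. It also treats safe negation under a closed-world assumption, and discusses finite entailment. Theorems 1 and 2 strengthen the main theorem of [8] and the inequality theorem of [7].

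For a fixed TBox and a fixed CQ, Gutiérrez-Basulto, Ibáñez-García, Kontchakov and Kostylev [5, 6] proved undecidability in stronger logics. They used role inclusions for safe negation and for one inequality, and the logic $\mathcal{ELI}_\bot$ for one negated atom. For DL-Lite$_{core}$ itself they obtained P-hardness with one inequality and coNP-hardness with two, in data complexity.

Several ideas below have earlier sources. Reading a query with one negative literal as a Horn rule is used in [6]. Simulating many rules by one rule and suitable data is familiar from single-rule Datalog [4]. Undecidability from successor and doubling goes back to Robinson [10]. The division of the proof into specifications and their implementation follows [8]. We do not use the pigeonhole mechanism of [7, 8], which needs negative literals between all pairs of subqueries.

## 3. Preliminaries. Part 2.

### 3.1. Path queries.

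For a nonempty word $\alpha=E_1\cdots E_n$ over $\{R,S\}$, let $\langle\alpha\rangle(x,y)$ be the CQ
$$\exists z_1,\dots,z_{n-1}\ \ E_1(x,z_1)\wedge E_2(z_1,z_2)\wedge\dots\wedge E_n(z_{n-1},y).$$
Exponents denote repetition, so $R^2S$ is $RRS$. Each use of an abbreviation has its own fresh bound variables.

### 3.2. Closed structures and tidy structures.

**Definition 5.** For a CQ $\psi(y,v)$, put
$$\psi^\neg=\exists y,v\ \ \psi(y,v)\wedge\neg S(y,v),\qquad \psi^{\neq}=\exists y,v,v'\ \ \psi(y,v)\wedge S(y,v')\wedge v\neq v'.$$
A structure is *$\psi$-closed* if it satisfies $\forall y,v\,(\psi(y,v)\to S(y,v))$. ◊

**Observation 6.** *Suppose $\psi$ contains an $R$-atom whose second argument is $y$. Then every countermodel for $\psi^\neg$ is $\psi$-closed, and so is every countermodel for $\psi^{\neq}$ that satisfies $\mathfrak T^{\neq}$.*

*Proof.* The first claim is immediate. For the second, let $\psi(y,v)$ hold. Then $y$ has an incoming $R$-edge, so it has an $S$-successor $v'$. Since $\psi^{\neq}$ is false, $v'=v$. ∎

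In the other direction, one construction will supply countermodels for both queries.

**Definition 7.** A structure $\mathcal D\supseteq\mathcal A$ is a *tidy extension* of $\mathcal A$ if it has a vertex $\bot\notin\mathrm{Dom}(\mathcal A)$ such that:

- (t1) every fact mentioning $\bot$ has the form $S(p,\bot)$ with $p\neq\bot$;
- (t2) every other vertex has at least one $R$-successor and exactly one $S$-successor;
- (t3) if $S(p,q)$ and $S(q,r)$ are in $\mathcal D$, then $r=\bot$. ◊

**Lemma 8.** *Let $\mathcal D$ be a tidy $\psi$-closed extension of $\mathcal A$. Then $\mathcal D$ is a countermodel for $\psi^{\neq}$ over $\langle\mathfrak T^{\neq},\mathcal A\rangle$. Its substructure $\mathcal D'$ induced by the vertices other than $\bot$ is a countermodel for $\psi^\neg$ over $\langle\mathfrak T^\neg,\mathcal A\rangle$.*

*Proof.* By (t1) and (t2), $\mathcal D$ satisfies $\mathfrak T^{\neq}$. If $\psi(y,v)$ holds in $\mathcal D$, then $v$ is the unique $S$-successor of $y$. So both $\psi^{\neq}$ and $\psi^\neg$ are false in $\mathcal D$.

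The structure $\mathcal D'$ contains $\mathcal A$, and it satisfies $\mathfrak T^\neg$ by (t1)–(t3). As it is an induced substructure, an assignment satisfying $\psi^\neg$ in $\mathcal D'$ would also satisfy it in $\mathcal D$. ∎

## 4. High level proof of Theorems 1–3

The proof needs the following objects:

1. a decision problem $\mathbb G$;
2. a CQ $\psi_d(y,v)$ for each $d\in\mathbb N=\{0,1,\dots\}$;
3. for each instance of $\mathbb G$, an ABox $\mathbb A$ and structures $\mathbb M_1\subseteq\mathbb M_2\subseteq\cdots$ over $\{R,S\}$.

Here we state what is required of them and deduce the theorems. The objects are constructed in Section 5, and the requirements are checked in Sections 5 and 6 and in Appendix A.

### 4.1. The source of undecidability.

**Specification 9.** An instance of $\mathbb G$ is a pair $(\Pi,d)$, where $\Pi$ is a finite object called a *program* and $d\in\mathbb N$. Each instance is either *positive* or *negative*, and some negative instances are *quiet*.

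- (a) No decidable set separates the programs $\Pi$ with $(\Pi,0)$ positive from those with $(\Pi,0)$ quiet.
- (b) For some program $\Pi_0$, no decidable set separates the numbers $d$ with $(\Pi_0,d)$ positive from those with $(\Pi_0,d)$ quiet. ◊

### 4.2. The query and the ABox.

**Specification 10.** The query $\psi_d$ is computable from $d$. It has $40+4d$ atoms over $\{R,S\}$, and they form a tree. One of them is an $R$-atom whose second argument is $y$. ◊

Fix an instance $(\Pi,d)$. From now on, *closed* means $\psi_d$-closed. For $*\in\{\neg,\neq\}$ we will prove:
$$(\Pi,d)\text{ is positive}\quad\Longleftrightarrow\quad\langle\mathfrak T^*,\mathbb A\rangle\models\psi_d^*. \tag{$\star$}$$

**Specification 11 (growth).**

- (a) $\mathbb A$ is computable from $\Pi$ and does not depend on $d$.
- (b) $\mathbb M_1$ is obtained from $\mathbb A$ by attaching disjoint infinite directed $R$-paths. Each starts at a vertex that has an incoming $R$-edge in $\mathbb A$, and continues through new vertices.
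- (c) For $t\geq1$, every fact of $\mathbb M_{t+1}\setminus\mathbb M_t$ has the form $S(y,v)$ with $\mathbb M_t\models\psi_d(y,v)$. ◊

Put $\mathbb M_\infty=\bigcup_{t\ge1}\mathbb M_t$.

**Lemma 12.** *If $\mathcal D\supseteq\mathbb A$ is closed and satisfies $\exists R^-\sqsubseteq\exists R$, then there is a homomorphism $g:\mathbb M_\infty\to\mathcal D$ that is the identity on $\mathrm{Dom}(\mathbb A)$.*

*Proof.* By (b) and the axiom, the identity extends along each attached path, which gives a homomorphism $g:\mathbb M_1\to\mathcal D$.

Suppose $g$ is a homomorphism from $\mathbb M_t$, and take $S(y,v)\in\mathbb M_{t+1}\setminus\mathbb M_t$. Homomorphisms preserve CQs, so (c) gives $\mathcal D\models\psi_d(g(y),g(v))$. Hence $S(g(y),g(v))\in\mathcal D$, and the same $g$ is a homomorphism from $\mathbb M_{t+1}$. ∎

**Specification 13 (outcome).**

- (pos) If $(\Pi,d)$ is positive, then $\mathbb A$ has vertices $y,c,c'$ with the following properties. We have $c\neq c'$, and $c$ has an $S$-successor in $\mathbb A$. Whenever $\mathcal D$ and $g$ are as in Lemma 12, $\mathcal D\models\psi_d(y,c)\wedge\psi_d(y,c')$.
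- (neg) If $(\Pi,d)$ is negative, then $\mathbb A$ has a tidy closed extension.
- (fin) If $(\Pi,d)$ is quiet, then $\mathbb A$ has a finite tidy closed extension. ◊

### 4.3. The $\Leftarrow$ direction.

If the instance is negative, (neg) and Lemma 8 give countermodels for both queries. If it is quiet, (fin) and Lemma 8 give finite ones.

### 4.4. The $\Rightarrow$ direction.

Let the instance be positive, and suppose $\mathcal D$ is a countermodel for $\psi_d^*$ over $\langle\mathfrak T^*,\mathbb A\rangle$. By Observation 6, $\mathcal D$ is closed. By Lemma 12 and (pos), it satisfies $\psi_d(y,c)$ and $\psi_d(y,c')$. So it contains $S(y,c)$ and $S(y,c')$.

If $*$ is $\neg$, then $c$ has both an incoming and an outgoing $S$-edge, which $\mathfrak T^\neg$ forbids. If $*$ is $\neq$, then $v=c$ and $v'=c'$ satisfy $\psi_d^{\neq}$. Both cases are contradictory, so $(\star)$ holds.

Thus positive instances have no countermodel, and quiet instances have a finite one. Theorems 1 and 2 follow from Specification 9(a), with $\mathfrak Q^\neg=\psi_0^\neg$ and $\mathfrak Q^{\neq}=\psi_0^{\neq}$. Theorem 3 follows from Specification 9(b), with the ABox of $\Pi_0$. ∎

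**Remark 14.** If different constants may denote the same element, start the construction of $g$ from the interpretation of the constants. Only the inequality case used $c\neq c'$. There it suffices to add a third axiom $B\sqsubseteq\neg B'$ and the facts $B(c)$ and $B'(c')$.

Theorem 1 also holds for the $\mathcal{EL}_\bot$ TBox $\{\top\sqsubseteq\exists R.\top,\ \exists S.B\sqsubseteq\bot\}$, once $B(c)$ is added to the ABox. Indeed, $S(y,c)$ is again contradictory, while in the structure $\mathcal D'$ of Lemma 8 every vertex has an $R$-successor and $c$ has no incoming $S$-edge. In both variants, $c$ and $c'$ are the two constants named in Section 6.2, which belong to $\mathbb A$ for every instance.

## 5. Definitions

### 5.1. The problem $\mathbb G$.

**Definition 15.** A *program* is a triple $\Pi=(k,f,Y)$, where $k\geq1$, $f:\mathbb Z_k\times\mathbb Z_k\to\mathbb Z_k$ and $Y\subseteq\mathbb Z_k$. An instance $(\Pi,d)$ determines the sequence
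$$b_t=0\quad(t\leq0),\qquad b_{t+1}=f\big(b_t,\ b_{\lfloor t/2\rfloor-d}\big)\quad(t\geq0).$$
The instance is *positive* if $b_t\in Y$ for some $t\ge0$, and *negative* otherwise. It is *quiet* if it is negative and the sequence is eventually constant. ◊

Such a sequence describes a queue that is written twice as fast as it is read. Appendix A uses this to prove Specification 9.

### 5.2. The queries $\psi_d$.

**Definition 16.** For $a,d\in\mathbb N$, put
$$\begin{aligned}
\mathrm{Mark}_a(w)&=\exists m,m'\ \ \langle SR^{4a}\rangle(m,w)\wedge\langle R^4SR\rangle(m,m'),\\[1mm]
\mathrm{Step}_d(u,v)&=\exists x,w,w'\ \ S(x,u)\wedge\langle RSR^4\rangle(x,v)\\
&\qquad\wedge\langle R^2SR^2\rangle(x,w)\wedge\mathrm{Mark}_0(w)\\
&\qquad\wedge\langle R^3SR\rangle(x,w')\wedge\mathrm{Mark}_d(w'),\\[1mm]
\psi_d(y,v)&=\exists y_0,u\ \ \langle R^8\rangle(y_0,y)\wedge S(y_0,u)\wedge\mathrm{Step}_d(u,v).
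\end{aligned}$$
◊

The graph of $\psi_d$ consists of four paths that meet only in $x$. Their lengths are $10$ (ending in $y$), $6$ (ending in $v$), $12$ and $12+4d$. So Specification 10 holds.

Think of an $R$-path as a tape, and of $S$ as leading from a cell to its content. Closedness says that if a cell contains $u$, and $\mathrm{Step}_d(u,v)$ holds, then the cell eight positions later contains $v$. The query $\mathrm{Step}_d$ looks $v$ up in a row of four consecutive cells. The first contains $u$, the second determines $v$, and the last two must each pass a test.

### 5.3. Hares, tortoises and foxes.

A *place* is either a pair $(\ell,n)\in\mathbb Z_k\times\mathbb N$, called position $n$ of lane $\ell$, or the special element $h$. For $j\in\mathbb N$, put $(\ell,n)+j=(\ell,n+j)$ and $h+j=h$.

**Definition 17.** The *runners* are the following functions from times $t\in\mathbb N$ to places, where $\ell\in\mathbb Z_k$:

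- the foxes $F_\ell(t)=(\ell+b_t,\ 4t+3)$;
- the hares $H_\ell(t)=(\ell,\ 4t+1)$;
- the tortoises $T_\ell(t)=(\ell,\ 2t)$ and $T'_\ell(t)=(\ell,\ 2t+2)$;
- the dormouse $Z(t)=h$.

Define a function on places by $\mathrm{next}(h)=h$ and
$$\mathrm{next}(\ell,n)=\begin{cases}(\ell,n+2)&\text{if $n$ is even},\\(\ell,n+4)&\text{if }n\equiv1\pmod4,\\(\ell-b_t+b_{t+1},\ n+4)&\text{if }n=4t+3.\end{cases}$$
◊

Every runner $P$ satisfies $P(t+1)=\mathrm{next}(P(t))$.

The fox $F_0$ writes the sequence down, since at time $t$ it is in lane $b_t$. Hares keep pace with it, so they can read $b_t$ from its trail. Tortoises move at half its speed, so they can read the second argument of $f$. The other foxes ensure that every position $4t+3$ is visited by some runner.

### 5.4. Tapes.

**Definition 18.** Let $e$ and $o$ be two new elements. A *tape* is one of the following finitely many partial functions on $\mathbb N$. Values that are not listed are undefined.

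*Tables.* A quadruple $(P_0,P_1,P_2,P_3)$ of runners denotes the function $\tau$ with $\tau(8t+p)=P_p(t)$ for $t\in\mathbb N$ and $0\leq p\leq3$. For all $i,j,\ell\in\mathbb Z_k$ and $U\in\{T_j,T'_j\}$, the following are tables:

1. $(H_\ell,\ H_\ell,\ H_i,\ U)$;
2. $(T'_\ell,\ T_\ell,\ H_i,\ U)$;
3. $(Z,\ Z,\ H_i,\ U)$;
4. $(F_\ell,\ F_{\ell+f(i,j)-i},\ H_i,\ U)$;
5. $(F_0,\ Z,\ H_i,\ U)$, provided that $i\in Y$.

Such a table is *active at time $s$* if $i=b_s$, $j=b_{\lfloor s/2\rfloor-d}$, and $U$ is $T_j$ for odd $s$ and $T'_j$ for even $s$.

*The trail* $\mu$ has $\mu(8t)=\mu(8t+4)=F_0(t)$ for all $t$.

*The lead-in* $\lambda$ has $\lambda(0)=\lambda(4)=o$.

*The trap* $\beta$ has $\beta(1)=e$, and $\beta(8t)=\beta(8t+2)=\beta(8t+3)=h$ for all $t$. ◊

**Observation 19.**

- *(i) If $\tau(n)$ is a place, then $\tau(n+8)=\mathrm{next}(\tau(n))$. If $\tau(n+8)$ is defined, then $\tau(n)=P(t)$ and $\tau(n+8)=P(t+1)$ for some runner $P$, where $t=\lfloor n/8\rfloor$.*
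- *(ii) If a table $(P,P',H_i,U)$ of type 1–4 is active at time $s$, then $P'(s)+4=P(s+1)$.*

*Proof.* Item (i), and item (ii) for types 1–3, are read off the definitions. For type 4 we have $i=b_s$ and $f(i,j)=b_{s+1}$. So $P'(s)+4=(\ell+b_{s+1},4s+7)=F_\ell(s+1)$. ∎

### 5.5. The structures $\mathbb M$, $\mathbb M_t$ and $\mathbb A$.

For each tape $\tau$ and each $n\in\mathbb N$, introduce a *cell* $[\tau,n]$. It is *filled*, with *content* $\tau(n)$, if $\tau(n)$ is defined. Otherwise it is *blank*.

**Definition 20.** The vertices of $\mathbb M$ are the places, the cells, $e$, $o$ and $\bot$. Its facts are:

- $R(p,p+1)$ for every place $p$ (in particular $R(h,h)$);
- $R([\tau,n],[\tau,n+1])$ for every cell $[\tau,n]$;
- $R(e,[\mu,0])$, $R(e,[\mu,1])$, $R(o,o)$ and $R(o,(0,0))$;
- $S([\tau,n],\tau(n))$ for every filled cell;
- $S(p,\bot)$ for every vertex $p\neq\bot$ that is not a filled cell.

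For $t\geq1$, the structure $\mathbb M_t$ consists of all $R$-facts of $\mathbb M$, together with the facts $S([\tau,n],\tau(n))$ for filled cells with $n<8(t+1)$.

The ABox $\mathbb A$ is the substructure of $\mathbb M$ induced by $e$, $o$, $h$, the places $(\ell,n)$ with $n\leq7$, and the cells $[\tau,n]$ with $n\leq15$. ◊

No cell is the content of a cell, so $\mathbb M$ satisfies (t3). Conditions (t1) and (t2) are immediate. Hence $\mathbb M$ is a tidy extension of $\mathbb A$.

## 6. Specifications 11 and 13

### 6.1. The tapes write themselves.

Cells with index at most $15$ refer to the runners only at times $0$ and $1$. At these times all positions are at most $7$, and the lanes depend only on $b_0=0$ and $b_1=f(0,0)$. This gives Specification 11(a). It also gives 11(b), with the attached paths starting at the vertices $(\ell,7)$ and $[\tau,15]$. We turn to 11(c).

**Lemma 21.** *Let $t\geq1$ and $0\leq s\leq t$. If a table $\tau=(P,P',H_i,U)$ is active at time $s$, then $\mathbb M_t\models\mathrm{Step}_d(P(s),P'(s)+4)$.*

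*Proof.* Put $r=\lfloor s/2\rfloor$ and take
$$x=[\tau,8s],\qquad w=H_i(s)+2=F_0(s),\qquad w'=U(s)+1=(b_{r-d},\ 4r+3).$$
The four cells starting at $x$ have their $S$-edges in $\mathbb M_t$, so only the two tests need checking.

The cell $m=[\mu,8s]$ witnesses $\mathrm{Mark}_0(w)$.

If $r\geq d$, then $w'=F_0(r-d)+4d$, and $m=[\mu,8(r-d)]$ witnesses $\mathrm{Mark}_d(w')$.

If $r<d$, then $w'=(0,4r+3)$ with $4r+3<4d$. This place is reached from $o$ in exactly $4d$ steps along $R$, the first $4(d-r-1)$ of them on the loop. So $m=[\lambda,0]$ witnesses $\mathrm{Mark}_d(w')$. ∎

**Lemma 22.** *For every $t\geq1$ and every runner $P$, we have $\mathbb M_t\models\mathrm{Step}_d(P(t),P(t+1))$.*

*Proof.* Unless $P$ is some $T_\ell$, it is the first component of a table of type 1–4 that is active at time $t$. Apply Lemma 21 with $s=t$, and then Observation 19(ii).

For $P=T_\ell$, note that $T_\ell(t)=T'_\ell(t-1)$ and $T_\ell(t+1)=T'_\ell(t)$. Apply the same argument to $T'_\ell$ with $s=t-1$. ∎

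By Observation 19(i), every fact of $\mathbb M_{t+1}\setminus\mathbb M_t$ has the form $S([\tau,n+8],P(t+1))$, where $S([\tau,n],P(t))\in\mathbb M_t$. Lemma 22, with $y_0=[\tau,n]$, gives $\mathbb M_t\models\psi_d([\tau,n+8],P(t+1))$. This proves Specification 11.

### 6.2. Positive part: the trap springs.

Suppose $b_s\in Y$ with $s\geq0$. Put
$$y=[\beta,8],\qquad c=[\mu,4],\qquad c'=[\mu,3].$$
These are vertices of $\mathbb A$, and $S(c,F_0(0))\in\mathbb A$. Let $\mathcal D$ and $g$ be as in Lemma 12.

Since $b_s\in Y$, a table of type 5 is active at time $s$. By Lemma 21, $\mathbb M_\infty\models\mathrm{Step}_d(F_0(s),h)$. As $\mu(8s)=F_0(s)$, it follows that $\mathbb M_\infty\models\psi_d([\mu,8s+8],h)$. Since $\mathcal D$ is closed, it contains $S(m,h)$ for $m=g([\mu,8s+8])$.

The cell $[\mu,8s+12]$ is filled, so a path labelled $R^4SR$ starts at $m$ in $\mathcal D$. Together with $R(h,h)$, this gives
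$$\mathcal D\models\mathrm{Mark}_0(h)\wedge\mathrm{Mark}_d(h).$$

The first four cells of the trap contain $h,e,h,h$. In $\mathbb A$, paths labelled $R^4$ lead from $e$ both to $c$ and to $c'$. Taking $x=[\beta,0]$ and $w=w'=h$, we obtain $\mathrm{Step}_d(h,c)$ and $\mathrm{Step}_d(h,c')$ in $\mathcal D$. Taking $y_0=[\beta,0]$ now gives $\psi_d(y,c)$ and $\psi_d(y,c')$. This proves (pos).

### 6.3. Negative part: nothing else is written.

We determine all the ways in which the query can be satisfied in $\mathbb M$. We repeatedly use the fact that a path labelled $SR$ in $\mathbb M$ can start only at a filled cell.

**Lemma 23.** *Let $w\neq\bot$. Then $\mathbb M\models\mathrm{Mark}_a(w)$ if and only if one of the following holds:*

- *$w=(b_r,\ 4(r+a)+3)$ for some $r\geq0$;*
- *$w=(0,n)$ with $n<4a$;*
- *$w=o$.*

*Proof.* Let $m$ be a witness. Its $S$-successor either equals $w$ or has an $R$-successor, so it is not $\bot$. Hence $m$ is a filled cell $[\tau,n]$. The second conjunct of $\mathrm{Mark}_a$ then says exactly that $[\tau,n+4]$ is filled.

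On the tables and on the trap, filled cells have indices $0,1,2,3$ modulo $8$, so no two of them are at distance $4$. The possible witnesses are therefore exactly the filled cells of $\mu$ and the cell $[\lambda,0]$. Following $SR^{4a}$ from these cells gives the listed vertices. ∎

**Lemma 24.** *If the instance is negative and $\mathbb M\models\mathrm{Step}_d(u,v)$, then $u$ is a place and $v=\mathrm{next}(u)$.*

*Proof.* Let $x,w,w'$ be witnesses.

*First, $x$ starts a row of a table.* Some $R$-successor of $x$ is a filled cell, so $x$ is a cell or $x=e$. The latter is impossible, because $R^2$ leads from $e$ only to the blank cells $[\mu,1]$ and $[\mu,2]$. So $x=[\tau,n]$, and the cells of $\tau$ with indices $n+1,n+2,n+3$ are filled. This excludes $\tau=\mu$ and $\tau=\lambda$, and it forces $n\equiv0$ or $n\equiv7\pmod 8$.

If $\tau=\beta$, then $\tau(n+3)=h$. So $w'=h$, contrary to Lemma 23. Hence $\tau$ is a table $(P,P',H_i,U)$, with $U\in\{T_j,T'_j\}$.

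Suppose $n\equiv7\pmod8$, and write $n+1=8s$. Then $w=P'(s)+2$. By Lemma 23 with $a=0$, the position of $w$ is $3$ modulo $4$, so $P'$ is a hare. Thus $\tau$ is of type 1. Moreover $w'=H_i(s)+1=(i,4s+2)$, so Lemma 23 gives $i=0$ and $s<d$.

For $d=0$ this is already a contradiction. For $d>0$ we exclude it by the following convention, which is part of the construction.

> **Convention (hare tables).** Each lane $\ell$ has a second copy $\bar\ell$, which is included in $\mathbb M$ and $\mathbb A$ in the same way as the other lanes, and which is used only as follows. In the definitions of the tortoises and of the foxes nothing changes. The loop $R(o,o)$ and the edge $R(o,(0,0))$ are understood as a four-cycle $o\to o_1\to o_2\to o_3\to o$ of $R$-edges together with the edge $R(o,(0,0))$.

Only the four-cycle matters here, and the copies $\bar\ell$ may be left out altogether, as we do from now on. Precisely, in Definition 20 the fact $R(o,o)$ stands for this cycle, whose three new vertices belong to $\mathbb A$ and have the $S$-successor $\bot$ in $\mathbb M$.

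Paths labelled $R^{4a}$ from $o$ now end exactly in $o$ and in the places $(0,n)$ with $n<4a$ and $n\equiv3\pmod4$. So the second item of Lemma 23 holds with the additional condition $n\equiv3\pmod4$. Lemma 21 is unaffected, since it spends $4(d-r-1)$ steps, a multiple of four, on the loop. Now $w'=(i,4s+2)$ fails $\mathrm{Mark}_d$ for every $d$. Hence $n=8s$ for some $s$.

*Second, the table is active at time $s$.* We have $w=(i,4s+3)$, so Lemma 23 gives $i=b_s$. Also $w'=(j,p)$, where $p=2s+1$ if $U=T_j$, and $p=2s+3$ if $U=T'_j$. Since $p\equiv3\pmod4$, the number $s$ is odd in the first case and even in the second. In both cases $p=4\lfloor s/2\rfloor+3$. Either item of Lemma 23 that applies to places then gives $j=b_{\lfloor s/2\rfloor-d}$.

The instance is negative, so $i\notin Y$ and the table is not of type 5. By Observation 19(ii), $v=P'(s)+4=P(s+1)=\mathrm{next}(u)$, where $u=P(s)$. ∎

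Let the instance be negative, and let $\mathbb M\models\psi_d(y,v)$ with witnesses $y_0,u$. By Lemma 24, $u$ is a place and $v=\mathrm{next}(u)$. So $y_0=[\tau,n]$ with $\tau(n)=u$, and $y=[\tau,n+8]$. Observation 19(i) gives $S(y,v)\in\mathbb M$. Thus $\mathbb M$ is closed, which proves (neg).

### 6.4. Finite part: running in circles.

Let the instance be quiet. Choose $K\geq\max(2,d)$ such that $b_s=b_K$ for all $s\geq K-d$. Let $\sim$ be the least equivalence relation on $\mathrm{Dom}(\mathbb M)$ such that:

- $(\ell,n)\sim(\ell,n')$ whenever $n,n'\geq4K$ and $n\equiv n'\pmod4$;
- $[\tau,n]\sim[\tau,n']$ whenever $n,n'\geq16K$ and $n\equiv n'\pmod{16}$.

There are finitely many classes. The vertices of $\mathbb A$ and the vertex $\bot$ form singleton classes.

**Lemma 25.** *Let $p\sim p'$.*

- *(i) If $E\in\{R,S\}$ and $E(p,q)\in\mathbb M$, then $E(p',q')\in\mathbb M$ for some $q'\sim q$.*
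- *(ii) For $a\in\{0,d\}$, $\mathbb M\models\mathrm{Mark}_a(p)$ if and only if $\mathbb M\models\mathrm{Mark}_a(p')$.*
- *(iii) If $p$ is a place, then so is $p'$, and $\mathrm{next}(p)\sim\mathrm{next}(p')$.*

*Proof.* Assume $p\neq p'$.

(i) The claim is clear for $R$-edges, and for $S$-edges leaving places. Two distinct equivalent cells are either both blank, or contain $P(t)$ and $P(t')$ for one runner $P$, where $t,t'\geq2K$ and $t\equiv t'\pmod2$. If $P=Z$, the contents are equal. Otherwise they lie in one lane, since $b_t=b_{t'}$. Their positions are at least $4K$ and are congruent modulo $4$.

(ii) By Lemma 23, no cell satisfies $\mathrm{Mark}_a$. A place $(\ell,n)$ with $n\geq4K$ satisfies it exactly when $\ell=b_K$ and $n\equiv3\pmod4$.

(iii) From position $4K$ on, $\mathrm{next}$ keeps the lane. It adds $2$ to even positions and $4$ to odd ones. ∎

Let $\pi$ be the quotient map and $\mathcal N=\pi(\mathbb M)$, with singleton classes identified with their elements. Then $\mathcal N$ is a finite tidy extension of $\mathbb A$. Indeed, $S$-successors are unique by Lemma 25(i), and (t3) holds because cells are equivalent only to cells.

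By induction from Lemma 25(i), paths lift: if $\mathcal N\models\langle\alpha\rangle(\pi(p),z)$, then $\mathbb M\models\langle\alpha\rangle(p,q)$ for some $q$ with $\pi(q)=z$. We use this three times.

First, let $\mathcal N\models\mathrm{Mark}_a(\pi(w))$, where $a\in\{0,d\}$. Lift both paths from one preimage of the witness $m$. This shows that some vertex equivalent to $w$ satisfies $\mathrm{Mark}_a$ in $\mathbb M$. By Lemma 25(ii), so does $w$.

Second, let $\mathcal N\models\mathrm{Step}_d(u,v)$. From one preimage of the witness $x$, lift the paths labelled $S$, $RSR^4$, $R^2SR^2$ and $R^3SR$. By the previous paragraph, the ends of the last two pass their tests in $\mathbb M$. So $\mathbb M\models\mathrm{Step}_d(u',v')$ with $\pi(u')=u$ and $\pi(v')=v$. By Lemma 24, $u'$ is a place and $v=\pi(\mathrm{next}(u'))$.

Third, let $\mathcal N\models\psi_d(y,v)$ with witnesses $\pi(y_0)$ and $u$, and take $u'$ as above. Lift the paths labelled $S$ and $R^8$ from $y_0$. They end in some $u''\sim u'$ and in some $y'$ with $\pi(y')=y$. Since $u''$ is a place, Observation 19(i) gives $S(y',\mathrm{next}(u''))\in\mathbb M$. By Lemma 25(iii), the image of this fact is $S(y,v)$.

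So $\mathcal N$ is closed, which proves (fin). ∎

## Appendix A. Specification 9

We use deterministic Turing machines with a one-way infinite tape and two halting states, one accepting and one rejecting. The head never tries to leave the tape.

**Lemma 26.** *From a machine $M$ one can compute a program $\Pi$ with the following property for every $d$. If $M$ accepts $1^{d+1}$, then $(\Pi,d)$ is positive. If $M$ rejects $1^{d+1}$, then $(\Pi,d)$ is quiet.*

*Proof.* We first simulate $M$ by a finite automaton with a queue. In one step it removes the first symbol, changes its state, and appends at most two symbols.

Write a configuration of $M$ as a word $c_1\cdots c_m$ in which the scanned symbol is paired with the state. The next configuration is $c'_1\cdots c'_{m+1}$, where $c'_i$ depends only on $c_{i-1},c_i,c_{i+1}$, with missing symbols read as blanks. A round of the automaton starts with the queue $c_1\cdots c_m$ and proceeds as follows:

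- on removing $c_1$, it appends a separator $\#$;
- on removing $c_{i+1}$, for $1\leq i<m$, it appends $c'_i$;
- on removing $\#$, it appends $c'_mc'_{m+1}$ and starts a new round.

For this it suffices to remember the last two symbols removed in the current round. The automaton starts in a state $q_0$ with the queue $1^{d+1}$, and it treats the very first symbol as paired with the initial state of $M$. On removing a symbol paired with a halting state, it halts in the corresponding state $\mathsf{acc}$ or $\mathsf{rej}$. Until then, its queue is never empty.

Next, pad every appended word to length exactly two with a new symbol $\square$. On removing $\square$, let the automaton keep its state and append $\square\square$. This inserts only finitely many idle steps between any two original steps, so the outcome is unchanged. Let $Q$, $\Gamma$ and $\delta$ be the states, the alphabet and the transition function of the padded automaton.

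Identify $Q\times\Gamma\times\{0,1\}$ with $\mathbb Z_k$ so that $(q_0,1,0)$ becomes $0$. Let $Y$ be the set of triples with state $\mathsf{acc}$. If the state of $z$ is halting, put $f(z,z')=z$. Otherwise let $z=(q,\cdot,\varepsilon)$, $z'=(\cdot,\gamma,\cdot)$ and $\delta(q,\gamma)=(q',\gamma_1\gamma_2)$, and put
$$f(z,z')=\begin{cases}(q,\gamma_1,1)&\text{if }\varepsilon=0,\\(q',\gamma_2,0)&\text{if }\varepsilon=1.\end{cases}$$

We claim that after $s$ steps of the automaton, $b_{2s}$ carries its state and the bit $0$, and the queue consists of the middle components of $b_{s-d},\dots,b_{2s}$. This holds for $s=0$. It passes from $s$ to $s+1$ because
$$b_{2s+1}=f(b_{2s},b_{s-d}),\qquad b_{2s+2}=f(b_{2s+1},b_{s-d}).$$

If the automaton halts after $s$ steps, then $b_t=b_{2s}$ for all $t\geq2s$, and no earlier term carries a halting state. The lemma follows. ∎

By the classical existence of recursively inseparable r.e. sets, there is a machine $M_0$ such that no decidable set separates the $d$ for which $M_0$ accepts $1^{d+1}$ from those for which it rejects. The program of $M_0$ satisfies Specification 9(b). For 9(a), apply Lemma 26 with $d=0$ to the machines that replace their input by $1^{n+1}$ and then run $M_0$, for $n\in\mathbb N$.

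## Appendix B. Proof of Theorem 4

Let the input be $\mathcal T,\mathcal A,\phi$. We may assume $\mathcal A\neq\emptyset$, since otherwise the empty structure is a countermodel.

Being a countermodel is expressible by a first-order sentence $\chi$ without constants. To obtain it, represent the constants of $\mathcal A$ by new unary predicates, required to be pairwise disjoint singletons. Elements that occur in no fact are immaterial, because $\phi$ is safe. Apart from the conjunct $\neg\phi$, the sentence $\chi$ needs only two variables and equality.

### B.1. Cases (a) and (b).

In case (a), entailment is decidable [1] and coincides with finite entailment [11].

In case (b), root each tree of the graph of $\phi$, nest the quantifiers accordingly, and use two variable names on alternate levels. Then $\chi$ lies in two-variable logic with equality. This logic has the finite model property, and its satisfiability problem is decidable [9].

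### B.2. Cases (c) and (d) for safe negation.

By (a), we may assume that $\phi$ has a negated atom. If $\mathcal T$ has no disjointness axiom, then the set of all facts over $\mathrm{Dom}(\mathcal A)$ and the predicates of the input is a finite countermodel.

Otherwise $\mathcal T$ is equivalent to a universal sentence. This is clear in case (c), and in case (d) when the predicate is unary. Suppose the only predicate is a binary $R$. A disjointness axiom either makes $R$ empty or makes $\exists R$ and $\exists R^-$ disjoint. In the latter situation, every non-tautological inclusion makes $R$ empty. So $\mathcal T$ is again equivalent to a universal sentence.

Since $\neg\phi$ is universal too, the substructure of any countermodel induced by $\mathrm{Dom}(\mathcal A)$ is a countermodel. This leaves finitely many structures to inspect.

### B.3. Cases (c) and (d) for inequalities.

In both cases there is a binary predicate $R$ such that the right-hand side of every inclusion is a unary predicate, $\exists R$ or $\exists R^-$.

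Given a countermodel $\mathcal D$, we build $\mathcal D'\subseteq\mathcal D$. Start with $\mathcal A$, and process the vertices in their order of appearance. For a vertex $p$, add all unary facts of $\mathcal D$ about $p$. If $p$ has an outgoing $R$-edge in $\mathcal D$ but none so far in $\mathcal D'$, add one. Do the same for incoming $R$-edges. Say that $p$ *owns* the edges added at this step.

Each vertex of $\mathcal D'$ keeps all its unary predicates, as well as its membership in $\exists R$ and $\exists R^-$, and it gains no concept. So $\mathcal D'$ satisfies $\mathcal T$. A CQ with inequalities stays true when facts are added, so $\phi$ is false in $\mathcal D'$. Thus $\mathcal D'$ is an at most countable countermodel, and it is finite if $\mathcal D$ is.

A vertex outside $\mathrm{Dom}(\mathcal A)$ first appears as an end of an $R$-edge, so it owns at most one edge. Hence any $m$ such vertices span at most $m$ edges. After deleting $\mathrm{Dom}(\mathcal A)$, every connected component therefore has at most one cycle. So $\mathcal D'$ has treewidth at most $|\mathrm{Dom}(\mathcal A)|+2$.

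Given a first-order sentence and a number $w$, it is decidable whether the sentence has a finite model of treewidth at most $w$, and also whether it has an at most countable one [2, 3]. Applying this to $\chi$ completes the proof. ∎
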